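\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\trinorm}[1]{\tri{#1}\tri}
\newcommand{\Asa}{A_{\mathrm{sa}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Strictly convex norms on injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $K$ is an extremally disconnected compact space, or more
generally a compact $F$-space, then $C(K)$ admits an equivalent strictly
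convex norm if and only if $K$ carries a strictly positive measure. This
solves a problem of Negrepontis. The solution comes from a dichotomy for
operators, which shows also that an injective Banach space either embeds in
$L_\infty(\mu)$ for a finite measure $\mu$, or contains $\ell_\infty$
isometrically under every equivalent norm. We obtain corresponding results for
Banach lattices and $C^*$-algebras. For instance, an $AW^*$-algebra admits an
equivalent strictly convex norm if and only if it has a faithful state.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces in this paper are over the reals, operators are bounded and
linear, and compact spaces are non-empty and Hausdorff. A measure on a compact
space means a finite, non-negative Radon measure. When we say that a Banach
space admits a norm of some kind, we mean an equivalent one.

A norm is {\em strictly convex} if the midpoint of any two distinct unit
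vectors has norm less than $1$. Every separable space admits such a norm
\cite{clarkson}, and so do $\ell_\infty$ and all the spaces $c_0(\Gamma)$
\cite{day}. The two classical spaces which do not are $\ell_\infty(\Gamma)$
with $\Gamma$ uncountable, by a theorem of Day \cite{day}, and
$\ell_\infty/c_0$, by a theorem of Bourgain \cite{bourgain}. Partington
strengthened both results by showing that these spaces contain $\ell_\infty$
isometrically, however they are renormed \cite{part80,part81}. General
background can be found in \cite{dgz}.

A measure $\mu$ on a compact space $K$ is {\em strictly positive} if
$\mu(U)>0$ for every non-empty open set $U$. Such a measure provides a
strictly convex norm on $C(K)$, namely
\begin{equation}\label{l2norm}
\trinorm{f}=\Big(\norm{f}_\infty^2+\int_K f^2\,d\mu\Big)^{1/2}.
\end{equation}
In general, a strictly convex norm on $C(K)$ does not provide a strictly
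positive measure. The one-point compactification of an uncountable discrete
space is a counterexample, because of Day's norm on $c_0(\Gamma)$. However,
the compact spaces behind $\ell_\infty$, $\ell_\infty(\Gamma)$ and
$\ell_\infty/c_0$ are of a quite different type.

\begin{defn}
A compact space is
\begin{enumerate}
\item {\em extremally disconnected} if every open set has open closure;
\item {\em basically disconnected} if every cozero set has open closure;
\item an {\em $F$-space} if disjoint cozero sets have disjoint closures.
\end{enumerate}
\end{defn}

Each of these properties implies the next, and closed subsets of compact
$F$-spaces are $F$-spaces \cite[Chapter 14]{gj}. The spaces $C(K)$ with $K$
extremally disconnected are precisely the $1$-injective Banach spaces. The
following question of Negrepontis was recorded by Herer in 1982 \cite{herer}.

\begin{prob}[Negrepontis]\label{neg}
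Suppose that $K$ is extremally disconnected and $C(K)$ admits a strictly
convex norm. Must $K$ carry a strictly positive measure?
\end{prob}

Such a $K$ must satisfy the countable chain condition (ccc), since otherwise
$C(K)$ contains $\ell_\infty(\omega_1)$. Day's argument prescribes the values
of a function on an increasing sequence of sets, and it depends on there being
some room left at the end. Under the ccc there may be none. Moreover, ccc
compact spaces without strictly positive measures are plentiful
\cite{gaifman,argyros,talagrand}, and they can be taken to be extremally
disconnected. For the work of Argyros and Negrepontis on particular spaces of
this kind, we refer to \cite{cn,negrepontis}.

The general results in the direction of Problem \ref{neg} that we know of
require something more than strict convexity. Rosenthal showed that a compact
space $K$ carries a strictly positive measure if $C(K)^*$ has a weakly compact
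total subset \cite{rosenthal}. Herer considered lattice norms \cite{herer};
for a strictly convex lattice norm, a positive functional that norms the
constant function $1$ is strictly positive. Rycht\'a\v{r} obtained the measure
from a pointwise uniformly rotund norm \cite{rychtar}, and Avil\'es and
Troyanski improved his theorem as follows.

\begin{thm}[{\cite{at}}]
A compact space $K$ carries a strictly positive measure if and only if $C(K)$
admits a norm which is uniformly rotund in every direction.
\end{thm}

These results hold for all compact spaces, and in that generality their
hypotheses cannot be relaxed to strict convexity.

We give a positive solution to Problem \ref{neg}, valid for all compact
$F$-spaces. In Section \ref{null}, we study the norm of an operator on the
functions which vanish on the support of a measure. We show that, for a
suitable measure, this norm is approached along a disjointly supported sequence
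(Proposition \ref{orth}). In Section \ref{ck}, we glue the terms of this
sequence together while staying off the support of the measure. This yields a
dichotomy for operators (Theorem \ref{dichotomy}) and the solution of the
problem (Theorem \ref{main}), which includes the results of Day, Bourgain and
Partington on $\ell_\infty(\Gamma)$ and the strict convexity of
$\ell_\infty/c_0$. In Section \ref{apps}, we determine which injective Banach
spaces admit strictly convex norms (Theorem \ref{injective}). We do the same
for Dedekind $\sigma$-complete Banach lattices with weak units (Theorem
\ref{lattice}) and for a class of $C^*$-algebras containing the
$AW^*$-algebras (Theorem \ref{cstar}), and give some examples. Section
\ref{problems} lists some questions that remain.

\section{Operators and null spaces}\label{null}

Our arguments need very little commutativity, so we give them for
$C^*$-algebras. Throughout, $A$ is a non-zero unital $C^*$-algebra and $\Asa$
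is the real Banach space of its self-adjoint elements. Positive functionals on
$A$ are identified with their restrictions to $\Asa$. Given a positive
functional $\omega$, put
\[
N(\omega)=\{a\in\Asa : \omega(a^2)=0\}.
\]
The reader interested only in Problem \ref{neg} may take $\Asa=C(K)$. Then
$\omega$ is a measure, and $N(\omega)$ consists of the functions vanishing on
$\supp\omega$. We collect some elementary properties, which will often be used
without comment.

\begin{fact}\label{basic}
Let $\omega$ be a positive functional and let $\theta:\real\to\real$ be
continuous.
\begin{enumerate}
\item A self-adjoint element $a$ lies in $N(\omega)$ if and only if
$\omega(ab)=\omega(ba)=0$ for all $b\in A$. In particular, $N(\omega)$ is a
closed subspace of $\Asa$, on which $\omega$ vanishes.
\item If $a,u\in N(\omega)$ and $b\in\Asa$, then $(1-u)a(1-u)$ and $ubu$ lie
in $N(\omega)$. So does $\theta(a)$, provided that $\theta(0)=0$.
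\item If $b\in\Asa$, $x\in A$, $t\in\real$ and $bx=tx$, then
$\theta(b)x=\theta(t)x$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (1) follows from the Cauchy--Schwarz inequality. It implies (2), once we
expand the product and approximate $\theta$ by polynomials without constant
term. Part (3) also follows by polynomial approximation.
\end{proof}

\begin{defn}
Let $T:\Asa\to Y$ be an operator into a Banach space. A $w^*$-compact convex
set $D$ of positive functionals {\em controls} $T$ if, for every
$y^*\in B_{Y^*}$, there is $\nu\in D$ such that $-\nu\leq T^*y^*\leq\nu$. In
this case we set
\[
s(T,D)=\inf_{\nu\in D}\norm{T|_{N(\nu)}}.
\]
\end{defn}

By the Jordan decomposition, the set of all positive functionals of norm at
most $\norm{T}$ controls $T$. We shall need another choice of $D$ only in
Theorem \ref{lattice}.

\begin{lem}\label{attained}
The infimum defining $s(T,D)$ is attained.
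\end{lem}

\begin{proof}
Take a minimising sequence $(\nu_n)_{n=1}^\infty$ in $D$. The functional
$\omega_0=\sum_n 2^{-n}\nu_n$ belongs to $D$, and
$N(\omega_0)=\bigcap_n N(\nu_n)$.
\end{proof}

Passing to a subspace on which a norm has stabilised is familiar from James's
distortion theorem \cite{james} and from the work of Partington cited above.
The extraction of orthogonal sequences has precedents in the study of weak
compactness; see \cite{rosenthal2} and, for $C^*$-algebras, \cite{pfitzner}.
Here we need an orthogonal sequence which, in the limit, loses nothing at all.
To get one, we must avoid the support of a limit of functionals, and this limit
is known only after the vectors that they norm have been chosen. We therefore
choose vectors for all possible limits at once.

\begin{prop}\label{orth}
Let $D$ control $T:\Asa\to Y$ and let $s=s(T,D)$. Then there exist
$\omega\in D$ and sequences $(a_n)_{n=1}^\infty$ and $(e_n)_{n=1}^\infty$ in
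$N(\omega)$, such that
\begin{enumerate}
\item $\norm{Ta}\leq s\norm{a}$ for all $a\in N(\omega)$;
\item $\norm{a_n}\leq 1$, $0\leq e_n\leq 1$, $e_na_n=a_n$, and $e_ne_m=0$
whenever $n\neq m$;
\item $\norm{Ta_n}\to s$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $i=(F,k)$, where $F$ is a non-empty finite subset of $D$
and $k\in\nat$. Direct them by inclusion in the first coordinate and the usual
order in the second. The average of $F$ belongs to $D$, so we can choose
\[
h_i\in\bigcap_{\nu\in F}N(\nu)\quad\text{with}\quad\norm{h_i}\leq 1
\quad\text{and}\quad\norm{Th_i}>s-1/k.
\]
Take $g_i\in T^*(B_{Y^*})$ with $g_i(h_i)=\norm{Th_i}$, and $\nu_i\in D$ with
$-\nu_i\leq g_i\leq\nu_i$. After passing to a subnet, we may suppose that
$(\nu_i)$ is $w^*$-convergent to some $\lambda\in D$.

Let $\omega_0\in D$ attain the infimum, as in Lemma \ref{attained}, and put
$\omega=\frac12(\omega_0+\lambda)\in D$. Then
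$N(\omega)=N(\omega_0)\cap N(\lambda)$, so (1) holds. Eventually
$\omega\in F$, so by passing to a tail of the subnet we may suppose that
$h_i\in N(\omega)$ for all $i$. We now have $g_i(h_i)\to s$ and
\begin{equation}\label{vanish}
\nu_i(u)\to\lambda(u)=0\qquad\text{for every }u\in N(\omega).
\end{equation}

Call a net $(b_i)$ in the unit ball of $N(\omega)$, with the same index set,
{\em norming} if $g_i(b_i)\to s$. Thus $(h_i)$ is norming. We claim that if
$(b_i)$ is norming, $u\in N(\omega)$ and $0\leq u\leq 1$, then the net
\[
b_i'=(1-u)b_i(1-u)
\]
is norming too. It lies in the unit ball of $N(\omega)$ by Fact \ref{basic}
(2), and
\[
b_i-b_i'=ub_i+(1-u)b_iu.
\]
If $0\leq\varphi\leq\nu_i$, then by the Cauchy--Schwarz inequality the value of
$\varphi$ at either term on the right has modulus at most
\[
\varphi(u^2)^{1/2}\varphi(1)^{1/2}\leq\nu_i(u)^{1/2}\nu_i(1)^{1/2}.
\]
Now $g_i$ is the difference of the two functionals $\frac12(\nu_i\pm g_i)$,
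both of which lie between $0$ and $\nu_i$. Hence
\[
|g_i(b_i-b_i')|\leq 4\,\nu_i(u)^{1/2}\nu_i(1)^{1/2}.
\]
This tends to $0$ by (\ref{vanish}) and the boundedness of $D$, which proves
the claim.

We construct the sequences by recursion. Suppose that we have $a_m$ and $e_m$
for $m<n$, together with a norming net $(b_i)$ such that $b_ie_m=0$ for all
$i$ and all $m<n$. For $n=1$ we use $(h_i)$. Put $\delta=2^{-n}$ and choose a
term $b$ of the net with $\norm{Tb}>s-\delta$. Let
\[
\alpha(t)=\sgn(t)\max\{|t|-2\delta,0\},
\]
and take continuous functions $\beta,\gamma:\real\to[0,1]$ such that
$\beta(t)=1$ for $|t|\geq 2\delta$, $\beta(t)=0$ for $|t|\leq\delta$,
$\gamma(t)=1$ for $|t|\geq\delta$, and $\gamma(0)=0$. Then $\beta\alpha=\alpha$
and $\gamma\beta=\beta$. Define
\[
a_n=\alpha(b),\qquad e_n=\beta(b)\qquad\text{and}\qquad u=\gamma(b).
\]
These elements belong to the unit ball of $N(\omega)$, the last two are
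positive, $e_na_n=a_n$ and $ue_n=e_n$. Since $\norm{a_n-b}\leq 2\delta$, we
have
\[
s\geq\norm{Ta_n}>s-2^{-n}(1+2\norm{T}).
\]
If $m<n$ then $be_m=0$, so $e_ne_m=ue_m=0$ by Fact \ref{basic} (3).

By the claim, $b_i'=(1-u)b_i(1-u)$ defines a norming net. For $m<n$ we have
$b_i'e_m=(1-u)b_ie_m=0$, and $b_i'e_n=0$ because $(1-u)e_n=0$. So the
recursion continues, and the resulting sequences satisfy (2) and (3).
\end{proof}

\section{Strictly convex norms on $C(K)$}\label{ck}

The aim of this section is the following solution of Problem \ref{neg}.

\begin{thm}\label{main}
For a compact $F$-space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ carries a strictly positive measure;
\item $C(K)$ admits a strictly convex norm;
\item $C(K)$ admits a norm under which it has no subspace isometric to
$C[0,1]$.
\end{enumerate}
If $K$ is basically disconnected, and in particular if it is extremally
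disconnected, then these are also equivalent to
\begin{enumerate}
\item[(4)] $C(K)$ admits a norm under which it has no subspace isometric to
$\ell_\infty$.
\end{enumerate}
\end{thm}

We deduce it from a statement about operators, for which we need the
algebraic forms of the two topological hypotheses.

\begin{defn}\label{saw}
The algebra $A$ is an {\em $SAW^*$-algebra} \cite{pedersen} if, whenever
$x,y\in A$ are positive and $xy=0$, there is $r\in A$ with $0\leq r\leq 1$,
$rx=x$ and $ry=0$. It is a {\em Rickart algebra} if each of its maximal abelian
$*$-subalgebras has basically disconnected spectrum.
\end{defn}

The second definition agrees with the usual one by \cite{sw}, and it is
satisfied by all $AW^*$-algebras \cite{kaplansky}. If $\Asa=C(K)$ then, by
Urysohn's lemma, $A$ is an $SAW^*$-algebra exactly when $K$ is an $F$-space.
It follows that every Rickart algebra is an $SAW^*$-algebra, because positive
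elements with product $0$ commute.

\begin{thm}\label{dichotomy}
Let $A$ be an $SAW^*$-algebra, let $D$ control $T:\Asa\to Y$, and put
$s=s(T,D)$. Then either
\begin{enumerate}
\item $T$ vanishes on $N(\omega)$ for some $\omega\in D$, or
\item $s>0$ and there is a subspace $E$ of $\Asa$, isometric to $C[0,1]$, such
that $\norm{Tz}=s\norm{z}$ for all $z\in E$.
\end{enumerate}
If $A$ is a Rickart algebra, then $C[0,1]$ can be replaced by $\ell_\infty$.
\end{thm}

We shall use the $SAW^*$ property in the following form.

\begin{fact}\label{separate}
Let $A$ be an $SAW^*$-algebra, and let $P$ and $Q$ be countable subsets of
$\Asa$ such that $xy=0$ for all $x\in P$ and $y\in Q$. Then there is $r\in A$
with $0\leq r\leq 1$, such that $rx=x$ for $x\in P$ and $ry=0$ for $y\in Q$.
\end{fact}

\begin{proof}
Apply Definition \ref{saw} to convergent sums $\sum_{x\in P}c_xx^2$ and
$\sum_{y\in Q}d_yy^2$ with strictly positive coefficients. The resulting $r$
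satisfies $(1-r)x^2(1-r)=0$ and $ry^2r=0$ for all $x\in P$ and $y\in Q$, by
positivity. Hence $(1-r)x=ry=0$.
\end{proof}

In the next two lemmas, $A$, $T$, $D$ and $s$ are as in Theorem
\ref{dichotomy}, and $\omega$, $(a_n)$ and $(e_n)$ are supplied by Proposition
\ref{orth}. Observe that $e_ma_n=0$ and $a_ma_n=0$ when $m\neq n$. The first
lemma allows us to glue infinitely many of the $a_n$ together inside
$N(\omega)$. Its proof adapts the usual halving argument for finitely additive
measures on $\nat$.

\begin{lem}\label{unit}
There exist an infinite set $M\subseteq\nat$ and $p\in N(\omega)$, such that
$0\leq p\leq 1$ and $pa_n=a_n$ for all $n\in M$.
\end{lem}

\begin{proof}
First we find infinite sets $\nat=M_0\supseteq M_1\supseteq\dots$ and elements
$q_k$, with $0\leq q_k\leq 1$, such that
\[
\omega(q_k)\leq 2^{-k}\omega(1)\qquad\text{and}\qquad q_ke_n=e_n
\quad\text{for }n\in M_k.
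\]
Put $q_0=1$. Given $M_k$ and $q_k$, split $M_k$ into two infinite sets $M'$
and $M''$. By Fact \ref{separate}, there is $r$ with $0\leq r\leq 1$, such that
$re_n=e_n$ for $n\in M'$ and $re_n=0$ for $n\in M''$. The positive elements
\[
q'=q_k^{1/2}rq_k^{1/2}\qquad\text{and}\qquad q''=q_k^{1/2}(1-r)q_k^{1/2}
\]
have sum $q_k$. As $q_k^{1/2}e_n=e_n$ for $n\in M_k$, we get $q'e_n=e_n$ for
$n\in M'$ and $q''e_n=e_n$ for $n\in M''$. Thus one of the pairs $(M',q')$ and
$(M'',q'')$ will serve as $(M_{k+1},q_{k+1})$.

Choose an infinite set $M$ such that $M\setminus M_k$ is finite for every $k$.
Define
\[
v_k=\sum_{n\in M\setminus M_k}e_n\qquad\text{and}\qquad
y_k=(1-v_k)(1-q_k)(1-v_k).
\]
Then $0\leq v_k\leq 1$ and $0\leq y_k\leq 1$. Since $v_k\in N(\omega)$, Fact
\ref{basic} (1) gives $\omega(y_k)=\omega(1-q_k)$. Moreover, $y_ka_n=0$ for all
$n\in M$. Indeed, if $n\in M\setminus M_k$ then $(1-v_k)a_n=0$, while if
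$n\in M\cap M_k$ then $(1-v_k)a_n=a_n$ and $(1-q_k)a_n=(1-q_k)e_na_n=0$.

By Fact \ref{separate} again, there is $p$ with $0\leq p\leq 1$, such that
$pa_n=a_n$ for $n\in M$ and $py_k=0$ for all $k$. The latter implies
$p+y_k\leq 1$, so
\[
\omega(p^2)\leq\omega(p)\leq\omega(1)-\omega(y_k)=\omega(q_k)
\leq 2^{-k}\omega(1)
\]
for every $k$. Therefore $p\in N(\omega)$.
\end{proof}

The second lemma is the convexity argument of \cite{james}, which turns an
upper estimate into a lower one.

\begin{lem}\label{lower}
Let $z\in N(\omega)$ with $\norm{z}\leq 1$, and suppose that $za_n=\tau|a_n|$
for some $n\in\nat$ and $\tau\in[0,1]$. Then
\[
\norm{Tz}\geq\tau s-2(s-\norm{Ta_n}).
\]
\end{lem}

\begin{proof}
As $za_n$ is self-adjoint, $z$ and $a_n$ commute, so we can regard them as
continuous functions on a compact space. At points where $a_n\neq 0$ we have
$z=\tau\sgn a_n$, and hence
\[
|2a_n-z|=\big|\,2|a_n|-\tau\,\big|\leq 2-\tau.
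\]
At all other points, $|2a_n-z|\leq 1\leq 2-\tau$. Since
$2a_n-z\in N(\omega)$, Proposition \ref{orth} (1) yields
\[
\norm{Tz}\geq 2\norm{Ta_n}-\norm{T(2a_n-z)}\geq 2\norm{Ta_n}-(2-\tau)s.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
If $s=0$ then (1) holds by Lemma \ref{attained}. Suppose that $s>0$, and take
$M$ and $p$ from Lemma \ref{unit}. The positive and negative parts $a_n^+$ and
$a_n^-$, $n\in M$, have pairwise products equal to $0$, and
$pa_n^\pm=a_n^\pm$, by Fact \ref{basic} (3).

We embed $C[1,2]$, which is isometric to $C[0,1]$. Choose $t_n\in[1,2]$,
$n\in M$, in such a way that every point of $[1,2]$ is the limit of a
subsequence. Write
\[
t_n=\sum_{j=0}^\infty 2^{-j}\varepsilon_{j,n},\qquad
\varepsilon_{j,n}\in\{0,1\}.
\]
For each $j$, Fact \ref{separate} provides elements $r_j^+$ and $r_j^-$,
between $0$ and $1$, such that
\[
r_j^\pm a_n^\pm=\varepsilon_{j,n}a_n^\pm\qquad\text{and}\qquad
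r_j^\pm a_n^\mp=0
\]
for all $n\in M$. The self-adjoint element
\[
w=p\Big(\sum_{j=0}^\infty 2^{-j}(r_j^+-r_j^-)\Big)p
\]
belongs to $N(\omega)$ by Fact \ref{basic} (2), and
$wa_n^\pm=\pm t_na_n^\pm$ for $n\in M$.

Given $\theta\in C[1,2]$, let $\tilde\theta$ be the odd continuous function on
$\real$ which equals $t\theta(1)$ for $t\in[0,1]$, $\theta(t)$ for
$t\in[1,2]$, and $\theta(2)$ for $t\geq 2$. Put $S\theta=\tilde\theta(w)$. Then
$S$ is a linear map of $C[1,2]$ into $N(\omega)$, and
\begin{equation}\label{upper}
\norm{TS\theta}\leq s\norm{S\theta}\leq s\norm{\theta}_\infty.
\end{equation}
By Fact \ref{basic} (3), for $n\in M$ we have
\[
(S\theta)a_n=\tilde\theta(t_n)a_n^+-\tilde\theta(-t_n)a_n^-=\theta(t_n)|a_n|.
\]
Suppose that $\norm{\theta}_\infty=1$. Changing the sign of $\theta$ if
necessary, we can find a subsequence of $M$ along which
$0\leq\theta(t_n)\to 1$. Lemma \ref{lower} and Proposition \ref{orth} (3) now
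give $\norm{TS\theta}\geq s$. Hence both inequalities in (\ref{upper}) are
equalities. As $s>0$, the map $S$ is an isometry, and its range is the required
subspace.

Finally, let $A$ be a Rickart algebra. The elements $p$ and $a_n$, $n\in M$,
commute, so they lie in a maximal abelian $*$-subalgebra. We identify the
self-adjoint part of this subalgebra with $C(L)$, where $L$ is basically
disconnected. The sets $V_n=\{x\in L:a_n(x)\neq 0\}$, $n\in M$, are disjoint,
and their union $V$ is a cozero set. Thus $\overline V$ is open and closed.
Since $L$ is an $F$-space, every bounded continuous function on $V$ has a
continuous extension to $\overline V$ \cite[Theorem 14.25]{gj}, which is of
course unique.

Partition $M$ into infinite sets $J_k$, $k\in\nat$. Given
$\xi=(\xi_k)\in\ell_\infty$, let $R\xi$ be the unique element of $C(L)$ which
vanishes off $\overline V$ and equals $\xi_k\sgn a_n$ on $V_n$ whenever
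$n\in J_k$. The map $R$ is linear and $\norm{R\xi}\leq\norm{\xi}_\infty$. We
have $p=1$ on $V$, and hence on $\overline V$, so
$R\xi=p(R\xi)p\in N(\omega)$. Therefore
\[
\norm{TR\xi}\leq s\norm{R\xi}\leq s\norm{\xi}_\infty.
\]
On the other hand, $(R\xi)a_n=\xi_k|a_n|$ for $n\in J_k$. If
$\norm{\xi}_\infty=1$, we apply Lemma \ref{lower} to $R\xi$ or $-R\xi$ and let
$n\to\infty$ in $J_k$, to obtain $\norm{TR\xi}\geq s|\xi_k|$. This holds for
every $k$, so $\norm{TR\xi}\geq s$. As before, $R$ is an isometry and its range
is the required subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The norm (\ref{l2norm}) shows that (1) implies (2), and clearly (2) implies (3)
and (4). Now let $\trinorm{\cdot}$ be a norm as in (3), or as in (4) when $K$
is basically disconnected. Apply Theorem \ref{dichotomy} to the identity map
\[
T:(C(K),\norm{\cdot}_\infty)\to(C(K),\trinorm{\cdot}).
\]
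The second alternative is excluded, because $T(E)$ would be isometric to $E$.
So there is a measure $\mu$ with $N(\mu)=\{0\}$. By Urysohn's lemma,
$\supp\mu=K$, that is, $\mu$ is strictly positive.
\end{proof}

For arbitrary operators, the first alternative of Theorem \ref{dichotomy} can
be put as follows.

\begin{cor}\label{factor}
Let $K$ be a compact $F$-space and $T:C(K)\to Y$ an operator. Suppose that $Y$
is strictly convex, or that $K$ is basically disconnected and $Y$ has no
subspace isometric to $\ell_\infty$. Then there is a probability measure $\mu$
on $K$ such that
\[
\norm{Tf}\leq\norm{T}\,\norm{f}_{L_\infty(\mu)}\qquad\text{for all }f\in C(K).
\]
\end{cor}

\begin{proof}
By Theorem \ref{dichotomy}, $T$ vanishes on $N(\mu)$ for some measure $\mu$.
By adding a point mass and normalising, we can take $\mu$ to be a probability.
Given $f$, let $c=\norm{f}_{L_\infty(\mu)}=\max_{\supp\mu}|f|$ and
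$f'=\max\{-c,\min\{f,c\}\}$. Then $f-f'\in N(\mu)$, so
$\norm{Tf}=\norm{Tf'}\leq c\norm{T}$.
\end{proof}

\section{Injective spaces, lattices, algebras and examples}\label{apps}

A Banach space is {\em injective} if it is complemented in every Banach space
that contains it. Corollary \ref{factor} applies to projections, so we can
treat these spaces without representing them as spaces of continuous
functions.

\begin{thm}\label{injective}
For an injective Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is isomorphic to a subspace of $L_\infty(\mu)$, for some finite
measure $\mu$;
\item there is a one-to-one operator from $X$ into a Hilbert space;
\item $X$ admits a strictly convex norm;
\item $X$ admits a norm under which it has no subspace isometric to
$\ell_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The inclusion of $L_\infty(\mu)$ in $L_2(\mu)$ gives (1) $\Rightarrow$ (2). If
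$U$ is an operator as in (2), then $(\norm{x}^2+\norm{Ux}^2)^{1/2}$ is a
strictly convex norm, so (2) $\Rightarrow$ (3). The implication
(3) $\Rightarrow$ (4) is clear.

(4) $\Rightarrow$ (1): give $X$ a norm as in (4) and embed it isometrically in
$\ell_\infty(\Gamma)=C(\beta\Gamma)$, for some set $\Gamma$. Let
$P:C(\beta\Gamma)\to X$ be a projection. As $\beta\Gamma$ is extremally
disconnected, Corollary \ref{factor} provides a probability measure $\mu$ such
that
\[
\norm{x}=\norm{Px}\leq\norm{P}\,\norm{x}_{L_\infty(\mu)}\leq\norm{P}\,\norm{x}
\]
for all $x\in X$.
\end{proof}

A Banach space has the {\em weak fixed point property} if every non-expansive
self-map of a non-empty weakly compact convex subset has a fixed point.

\begin{cor}
Let $X$ be injective, or let $X=C(K)$ where $K$ is a compact $F$-space. Then
$X$ admits a norm with the weak fixed point property if and only if it admits a
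strictly convex norm.
\end{cor}

\begin{proof}
If $X$ admits a strictly convex norm then, by Theorem \ref{main} or
\ref{injective}, there is a one-to-one operator from $X$ into a Hilbert space.
Hence $X$ admits a norm which is uniformly rotund in every direction. Such a
norm has normal structure \cite{djs}, and so has the weak fixed point property
\cite{kirk}. Otherwise, $X$ contains $C[0,1]$ or $\ell_\infty$ isometrically
under every equivalent norm. Both spaces contain an isometric copy of
$L_1[0,1]$, which fails the weak fixed point property \cite{alspach}.
\end{proof}

We turn to lattices, for which our reference is \cite{mn}. A functional $f$ on
a Banach lattice is {\em strictly positive} if $f(x)>0$ whenever $x>0$.

\begin{thm}\label{lattice}
For a Dedekind $\sigma$-complete Banach lattice $X$ with a weak unit, the
following are equivalent.
\begin{enumerate}
\item $X^*$ contains a strictly positive functional;
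\item $X$ admits a strictly convex lattice norm;
\item $X$ admits a strictly convex norm;
\item $X$ admits a norm under which it has no subspace isometric to
$\ell_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): if $f$ is strictly positive, then the completion of $X$
under the norm $f(|x|)$ is an abstract $L_1$-space. Like every order continuous
Banach lattice, it admits a strictly convex lattice norm \cite{dgl}. We add the
restriction of this norm to the original norm of $X$. The implications
(2) $\Rightarrow$ (3) $\Rightarrow$ (4) are clear.

(4) $\Rightarrow$ (1): let $Y=(X,\trinorm{\cdot})$ be as in (4), scaled so that
$\trinorm{\cdot}\leq\norm{\cdot}$. Let $u>0$ be a weak unit. By Kakutani's
theorem, there are a compact space $K$ and a lattice isomorphism $j$ of $C(K)$
onto the ideal generated by $u$, with $j1=u$. As a map into $X$, it is bounded.
The ideal is Dedekind $\sigma$-complete, so $K$ is basically disconnected. Let
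$T$ be $j$, regarded as an operator into $Y$, and put
\[
D=\{j^*f : f\in B_{X^*},\ f\geq 0\}.
\]
This set is convex and $w^*$-compact. If $y^*\in B_{Y^*}$ then
$|y^*|\in B_{X^*}$ and $-j^*|y^*|\leq T^*y^*\leq j^*|y^*|$, so $D$ controls
$T$. As $T$ is one-to-one, Theorem \ref{dichotomy} gives a positive $f\in X^*$
with $N(j^*f)=\{0\}$. This means that $f$ is strictly positive on the ideal
generated by $u$. If $x\in X$ and $x>0$, then $x\wedge u>0$, and so
$f(x)\geq f(x\wedge u)>0$.
\end{proof}

Neither hypothesis on $X$ can be dropped. If $\Gamma$ is uncountable and $K$ is
its one-point compactification, then $c_0(\Gamma)$ and $C(K)$ satisfy (3) but
not (1). The first is Dedekind complete and the second has a unit.

Next we record the non-commutative form of Theorem \ref{main}.

\begin{thm}\label{cstar}
A unital $SAW^*$-algebra, and in particular an $AW^*$-algebra, admits a
strictly convex norm if and only if it has a faithful state.
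\end{thm}

\begin{proof}
If $\omega$ is a faithful state on $A$, then
$(\norm{x}^2+\omega(x^*x))^{1/2}$ is a strictly convex norm. Conversely, let
$Y$ be $A$ with a strictly convex norm, and apply Theorem \ref{dichotomy} to
the inclusion of $\Asa$ in $Y$. We get a positive functional $\omega$ with
$N(\omega)=\{0\}$. If $x\geq 0$ and $\omega(x)=0$, then $x^{1/2}\in N(\omega)$,
so $x=0$. Thus $\omega/\omega(1)$ is a faithful state.
\end{proof}

Wright proved that an $AW^*$-factor of type $\mathrm{II}_1$ with a faithful
state is a von Neumann algebra \cite{wright}. Conversely, the trace of a von
Neumann factor of type $\mathrm{II}_1$ is faithful. We obtain the next result.

\begin{cor}
An $AW^*$-factor of type $\mathrm{II}_1$ is a von Neumann algebra if and only
if it admits a strictly convex norm.
\end{cor}

There is a similar characterisation of {\em measurable} Boolean algebras, that
is, $\sigma$-complete algebras which carry a strictly positive, countably
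additive probability.

\begin{cor}\label{measurable}
A non-trivial $\sigma$-complete Boolean algebra with Stone space $K$ is
measurable if and only if it is weakly $(\sigma,\infty)$-distributive and
$C(K)$ admits a strictly convex norm.
\end{cor}

\begin{proof}
A $\sigma$-complete algebra is measurable if and only if it is weakly
$(\sigma,\infty)$-distributive and carries a strictly positive, finitely
additive probability \cite[391D]{fremlin}. The last condition says that $K$
carries a strictly positive measure. Since $K$ is basically disconnected,
Theorem \ref{main} applies.
\end{proof}

We finish the section with some examples.

\begin{example}
Let $K$ be any compact space and let $\pi:G\to K$ be its Gleason cover
\cite{gleason}. Thus $G$ is extremally disconnected, $\pi$ is a continuous
surjection, and no proper closed subset of $G$ is mapped onto $K$. Then $C(G)$
admits a strictly convex norm if and only if $K$ carries a strictly positive
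measure.

Indeed, the image of a strictly positive measure on $G$ is strictly positive.
Conversely, a strictly positive measure on $K$ is the image of some measure on
$G$, by the Hahn--Banach theorem. The support of the latter is mapped onto $K$,
so it equals $G$. Now apply Theorem \ref{main}.

In particular, if $K$ is any ccc space without a strictly positive measure,
such as those of \cite{gaifman,argyros}, then $G$ is ccc and yet $C(G)$
contains $\ell_\infty$ isometrically under every equivalent norm.
\end{example}

\begin{example}
Talagrand constructed a complete, ccc, weakly $(\sigma,\infty)$-distributive
Boolean algebra which is not measurable \cite{talagrand}. If $K$ is its Stone
space then $C(K)$ admits no strictly convex norm, by Corollary
\ref{measurable}.
\end{example}

\begin{example}
Let $\mathcal I$ be a proper ideal of subsets of $\nat$, and let
$c_{0,\mathcal I}$ be the closed span in $\ell_\infty$ of the indicator
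functions of its members. Then $\ell_\infty/c_{0,\mathcal I}=C(K)$, where $K$
is the Stone space of $\mathcal P(\nat)/\mathcal I$. This is a closed subset of
$\beta\nat$, and hence an $F$-space. By Theorem \ref{main},
$\ell_\infty/c_{0,\mathcal I}$ admits a strictly convex norm if and only if
$\mathcal I$ is the family of null sets of a finitely additive probability on
$\mathcal P(\nat)$. When $\mathcal I$ consists of the finite sets, $K$ is not
ccc, and we recover Bourgain's theorem.
\end{example}

\section{Problems}\label{problems}

Without a weak unit, the proof of Theorem \ref{lattice} still gives, for each
principal band, a functional that is strictly positive on it. We do not know
whether these functionals can be assembled into a norm.

\begin{prob}
If a Dedekind $\sigma$-complete Banach lattice admits a strictly convex norm,
does it admit a strictly convex lattice norm?
\end{prob}

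Corollary \ref{factor} gives no information about operators on $\ell_\infty$,
because $\beta\nat$ carries a strictly positive measure. So it leaves open
whether the equivalence of (2) and (3) in Theorem \ref{injective} passes to
quotients.

\begin{prob}
If a quotient of $\ell_\infty$ admits a strictly convex norm, is there a
one-to-one operator from it into a Hilbert space?
\end{prob}

A space $X$ is {\em $1$-separably injective} if every $X$-valued operator on a
subspace of a separable Banach space extends to the whole space with the same
norm. The spaces $C(K)$ with this property are exactly those for which $K$ is
an $F$-space, and for them Theorem \ref{main} answers our last question
positively.

\begin{prob}
If a $1$-separably injective space admits a strictly convex norm, does it embed
in $L_\infty(\mu)$ for some finite measure $\mu$?
\end{prob}

\end{document}
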